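\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathfrak p}}
\def\nn{{\mathfrak n}}
\def\sC{{\mathscr C}}
\def\del{\partial}
\def\tD{{\widetilde D}}
\def\tp{{\widetilde\pp}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rank}{rank}
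\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic varieties of binomial $D$-modules]{Characteristic varieties and holonomicity of binomial \texorpdfstring{$D$}{D}-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary computation of the $L$-characteristic variety of every binomial $D$-module, holonomic or not. The theorems of Berkesch Zamaere, Matusevich, and Walther on the singular loci and holonomicity of these modules are read off from the answer. The proof rests on a Hilbert--Samuel count and the Artin--Rees argument. It needs neither Euler--Koszul homology nor any earlier theorem on hypergeometric systems, and it applies to all multigraded ideals.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the binomial $D$-modules of Dickenstein, Matusevich, and Miller~\cite{DMM}, in which the toric ideal of an $A$-hypergeometric system is replaced by any torus-equivariant binomial ideal (Definition~\ref{def:M}). Berkesch Zamaere, Matusevich, and Walther~\cite{BMW} found their singular loci and gave three criteria for their holonomicity. We derive all of these results from one formula.

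Write $D=\CC\langle x_1,\dots,x_n,\del_1,\dots,\del_n\rangle$ for the Weyl algebra of $X=\CC^n$. A vector $L=(L_x,L_\del)\in\QQ^{2n}$ is a \emph{projective weight vector} if all entries of $L_x+L_\del$ equal the same number $c>0$. Giving $x^u\del^v$ the weight $L\cdot(u,v)$ filters $D$, with $\gr^LD=\CC[x,\xi]$ the coordinate ring of $T^*X$. We denote the weight and the initial form of $P\in D$ by $\deg^LP$ and $\ini_LP$. The initial forms of the elements of a left ideal $J$ generate an ideal $\gr^LJ$, whose zero set is the \emph{$L$-characteristic variety} $\Char^L(M)$ of $M=D/J$. One calls $M$ \emph{$L$-holonomic} when this set is empty or $n$-dimensional, and \emph{holonomic} when that holds for the order filtration $F=(\mathbf 0,\mathbf 1)$.

The fibers of $\Char^F(M)\to X$ are cones. The points whose fiber contains a nonzero vector form the \emph{singular locus} $\Sing(M)$. It is closed, being the image of a closed subset of $X\times\PP^{n-1}$. Its components of codimension at most one make up the \emph{divisorial singular locus}.

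Here are the results to be proven. The first is made precise in Corollary~\ref{cor:sing}.

\begin{theorem}[{\cite[Theorem~1.1]{BMW}}]\label{thm:sing}
If a binomial $D$-module is holonomic, then its divisorial singular locus consists of explicitly given discriminantal varieties.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{BMW}}]\label{thm:hol}
For a binomial $D$-module $M$ and any projective weight vector $L$, the following are equivalent.
\begin{enumerate}
\item $M$ is holonomic.
\item $\Sing(M)\neq X$.
\item $M$ is $L$-holonomic.
\item No component of $\Char^L(M)$ of dimension greater than $n$ meets $T^*(\CC^*)^n$.
\end{enumerate}
In particular, each of {\rm(3)} and {\rm(4)} holds either for all $L$ or for none.
\end{theorem}

The formula behind both is Theorem~\ref{thm:char}. It says that, after discarding the primary components of the binomial ideal that are irrelevant to the parameter, $\Char^L(M)$ is cut out by the obvious equations: the initial ideal and the symbols of the Euler operators. We prove it for prime ideals in Section~\ref{sec:prime} and in general in Section~\ref{sec:general}. The two theorems above follow in Section~\ref{sec:consequences}.

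The proofs in~\cite{BMW} build on three substantial results: the holonomicity criterion of \cite[Theorems~5.6 and~6.3]{DMM}, the $L$-characteristic variety of an $A$-hypergeometric system \cite[Corollary~4.17]{SW}, and its extension to holonomic binomial $D$-modules \cite[Theorem~4.3]{FC}. Together, these involve binomial primary decomposition, Euler--Koszul homology, and Serre's intersection theorem. The non-holonomic case of Theorem~\ref{thm:hol} then takes a further argument with spectral sequences and pyramids. None of this is used below, where the only inputs are the general facts listed in Section~\ref{sec:setup}.

The holonomic binomial case of Theorem~\ref{thm:char} is the content of the results of Schulze and Walther~\cite{SW} and of Fern\'andez-Fern\'andez and Castro-Jim\'enez~\cite{FC} just mentioned. The non-holonomic case appears to be new, and it addresses a question raised in~\cite[Section~6]{BMW}; see Remark~\ref{rmk:question}. The closest elementary argument is that of Berkesch, Griffeth, and Miller~\cite{BGM}, who bound the characteristic variety of an $A$-hypergeometric system from above. The main issue here is the bound from below.

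\section{Binomial \texorpdfstring{$D$}{D}-modules and their active components}\label{sec:setup}

In this section, we define the modules under study, state the formula for their $L$-characteristic varieties, and list the facts that we take for granted.

\begin{convention}
We fix an integer $d\times n$ matrix $A=[a_{ij}]$ of rank $d$, with columns $a_1,\dots,a_n$. It is assumed \emph{pointed}: some linear functional is positive on every column. For $\tau\subseteq\{1,\dots,n\}$, the columns indexed by $\tau$ form the matrix $A_\tau$, with column span $\CC A_\tau$. The words \emph{graded} and \emph{homogeneous} refer to the grading of $R=\CC[\del]$ by $\deg\del_j=a_j$. (The sign is opposite to that in~\cite{BMW,DMM}.)
\end{convention}

The \emph{Euler operators} $E_i=\sum_ja_{ij}x_j\del_j$ commute with each other, and
\begin{equation}\label{eq:commute}
gE_i=(E_i+\alpha_i)g\qquad\text{for $g\in R$ homogeneous of degree $\alpha$.}
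\end{equation}

\begin{definition}\label{def:M}
For a graded ideal $I\subseteq R$ and $\beta\in\CC^d$, set
\[
H(I,\beta)=DI+\textstyle\sum_{i=1}^dD(E_i-\beta_i)\qquad\text{and}\qquad M(I,\beta)=D/H(I,\beta).
\]
When $I$ is generated by binomials and monomials, $M(I,\beta)$ is a \emph{binomial $D$-module}.
\end{definition}

From now on $I$ is any graded ideal; we never use that it is binomial. Fix a decomposition of $I$ as a finite intersection of graded primary ideals, called its \emph{components}. Such a decomposition exists, and the radicals of the components are graded \cite[Chapter~IV, \S3]{Bou}.

\begin{definition}
For a component $\sC$, let $\qdeg(R/\sC)\subseteq\CC^d$ be the Zariski closure of the set of degrees in which $R/\sC$ is nonzero. Borrowing a term from~\cite{Hsi}, we call $\sC$ \emph{active} if $\beta\in\qdeg(R/\sC)$. The radicals of the active components are the \emph{active primes}. They do not depend on $L$.
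\end{definition}

\begin{notation}\label{not:p}
For a graded prime $\pp\subset R$, put
\[
\sigma=\{j\mid\del_j\notin\pp\},\qquad m=\dim R/\pp,\qquad r=\rank A_\sigma,\qquad\delta(\pp)=m-r.
\]
Let $\gr^L\pp\subseteq\CC[\xi]$ be the initial ideal of $\pp$. Write $Ax\xi=\sum_ja_jx_j\xi_j$; since $c>0$, the entries of this vector are the forms $\ini_L(E_i-\beta_i)$. Finally, set
\[
\Lambda^L(\pp)=\{(x,\xi)\in T^*X\mid\xi\in\Var(\gr^L\pp),\ Ax\xi=0\}.
\]
\end{notation}

\begin{theorem}\label{thm:char}
For every graded ideal $I$, every $\beta\in\CC^d$, and every projective weight vector $L$,
\[
\Char^L(M(I,\beta))=\bigcup_{\pp\text{ \rm active}}\Lambda^L(\pp).
\]
\end{theorem}

Beyond basic dimension theory, we use three standard facts. The last is needed only for Theorem~\ref{thm:sing}.

\begin{enumerate}
\item[(A)] If $\nn$ is a maximal ideal of a finitely generated commutative $\CC$-algebra $B$, then for large $k$, $\dim_\CC B/\nn^k$ is a polynomial in $k$ of degree $\dim B_\nn$ \cite[Theorem~13.4]{Mat}.
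\item[(B)] By means of good filtrations, $\Char^L$ is defined for all finitely generated $D$-modules, and $\Char^L(N)=\Char^L(N')\cup\Char^L(N/N')$ for each submodule $N'\subseteq N$. For weights of arbitrary sign, see \cite[Section~4.1]{SW} or \cite[Section~2]{Tan}.
\item[(C)] Let $b_0,\dots,b_\ell\in\ZZ^d$. The closure of $O=\{(y^{b_0}:\dots:y^{b_\ell})\mid y\in(\CC^*)^d\}$ in $\PP^\ell$ is the union, over the nonempty faces $\tau$ of $\conv(b_0,\dots,b_\ell)$, of the sets obtained from $O$ by changing to zero the coordinates with $b_j\notin\tau$ \cite[Chapter~5, Proposition~1.9]{GKZ}.
\end{enumerate}

\section{The \texorpdfstring{$L$}{L}-characteristic variety for a prime ideal}\label{sec:prime}

In this section, we fix a graded prime $\pp$ and use Notation~\ref{not:p}. We first find the dimension of $\Lambda^L(\pp)$, and then show that this dimension forces $\Lambda^L(\pp)$ to lie in the $L$-characteristic variety.

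Positive multiples of $L$ give the same initial forms, so we may assume that $L$ is integral and $c\geq2$. Let $t$ be a central variable, and write $\widetilde P=t^{\deg^LP}P$ for $0\neq P\in D$. These elements and $t$ generate the \emph{Rees algebra} $\tD\subseteq D[t^{\pm1}]$. Within $\tD$, we abbreviate $\widetilde x_j$ and $\widetilde\del_j$ to $x_j$ and $\xi_j$. Then $[\xi_j,x_j]=t^c$, the monomials $t^ix^u\xi^v$ form a basis of $\tD$, and setting $t=0$ sends $\widetilde P$ to $\ini_LP$.

Inverting $t$ in the subring $\CC[\xi,t]$ yields $R[t^{\pm1}]$. Hence
\[
\tp=\CC[\xi,t]\cap\pp[t^{\pm1}]
\]
is a prime of dimension $m+1$ that does not contain $t$. It is generated by the $\widetilde g$ with $g\in\pp$ homogeneous, and setting $t=0$ maps it onto $\gr^L\pp$. By the principal ideal theorem, every component of $\Var(\gr^L\pp)$ has dimension $m$.

The following count extends~\cite[Theorem~1.2]{BGM}. Its last step is a torus version of Vinberg's principle that complexity cannot increase on invariant subvarieties~\cite{Vin}.

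\begin{proposition}\label{prop:dim}
Every fiber of $\Lambda^L(\pp)\to X$ is nonempty and has dimension at least $\delta(\pp)$. Moreover, $\dim\Lambda^L(\pp)=n+\delta(\pp)$, and so $\delta(\pp)\geq0$.
\end{proposition}

\begin{proof}
Because $A$ is pointed, the only elements of $R$ of degree zero are constants. Thus no element of $\pp$ has a constant term, and $0\in\Var(\gr^L\pp)$. On this variety $\xi_j=0$ for $j\notin\sigma$, so for fixed $x$ the condition $Ax\xi=0$ amounts to the vanishing of at most $r$ linear forms. Each fiber therefore contains $0$ and has dimension at least $m-r$.

It remains to show that a component $W$ of $\Lambda^L(\pp)$ has dimension at most $n+m-r$. Choose $\tau$ maximal such that the $\xi_j$ with $j\in\tau$ are algebraically independent on $W$. These $\xi_j$ are nonzero in the function field of $W$, so there $Ax\xi=0$ is a linear system in $x$ of rank at least $\rank A_\tau$. Hence
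\[
\dim W\leq|\tau|+n-\rank A_\tau.
\]
The $\del_j$ with $j\in\tau$ are algebraically independent modulo $\pp$, since the initial form of a relation would be a relation on $W$. In particular, $\tau\subseteq\sigma$. Independence persists if we add to $\tau$ an index $j\in\sigma$ with $a_j\notin\CC A_\tau$. Indeed, a relation could be taken homogeneous. It would then be a power of $\del_j$ times a nonzero polynomial in the previous variables, and neither factor lies in $\pp$. We can add $r-\rank A_\tau$ indices in this way, so $|\tau|+r-\rank A_\tau\leq m$. This gives $\dim W\leq n+m-r$.
\end{proof}

The next proof carries the Hilbert--Samuel proof of Krull's height theorem over to $\tD$. It does the work that Serre's intersection theorem and Euler--Koszul homology do in~\cite{SW}. It relies on the observation that, for an endomorphism $e$ of a finite-dimensional vector space $V$,
\begin{equation}\label{eq:nilpotent}
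e^k=0\quad\Longrightarrow\quad\dim V\leq k\cdot\dim V/e(V).
\end{equation}

\begin{proposition}\label{prop:prime}
If $\beta\in\CC A_\sigma$, then $\Char^L(M(\pp,\beta))=\Lambda^L(\pp)$.
\end{proposition}

\begin{proof}
The equations of $\Lambda^L(\pp)$ are initial forms of elements of $H(\pp,\beta)$, which gives the inclusion $\subseteq$. For the other inclusion, suppose that $z\in\Lambda^L(\pp)$ and $P\in H(\pp,\beta)$ satisfy $(\ini_LP)(z)\neq0$.

Order the rows of $A$ so that the first $r$ rows of $A_\sigma$ are independent. Since $\beta\in\CC A_\sigma$, every $E_i-\beta_i$ is congruent modulo $D\pp$ to a linear combination of the first $r$ of them. Express $P$ in terms of $\pp$ and these $r$ operators, and multiply by a high power of $t$. With $e_i=t^c(E_i-\beta_i)\in\tD$, we obtain, for some $q\geq1$,
\begin{equation}\label{eq:torsion}
t^q\widetilde P\in\tD\tp+\tD e_1+\dots+\tD e_r.
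\end{equation}

Use the basis $t^ix^u\xi^v$ to identify $\tD$, as a vector space, with the commutative ring $S=\CC[x,\xi,t]$. By the Leibniz rule, the product of $\tD$ becomes
\[
f*g=\sum_{w\in\NN^n}\frac{t^{c|w|}}{w!}\,\frac{\del^{|w|}f}{\del\xi^w}\,\frac{\del^{|w|}g}{\del x^w}.
\]
It agrees with the product of $S$ modulo $t$, and also whenever $g\in\CC[\xi,t]$; thus $\tD\tp=S\tp$. Let $\nn\subset S$ be the maximal ideal of the point $(z,0)$. Since $c\geq2$, the formula shows that $\nn^k*\nn^\ell\subseteq\nn^{k+\ell}$ for all $k,\ell\geq 0$. So each $\nn^k$ is a two-sided ideal of $\tD$, and elements outside $\nn$ are units in $\tD/\nn^k$. By the choice of $z$, we have $e_i\in\nn$ and $\widetilde P\notin\nn$.

Consider the finite-dimensional left $\tD$-modules
\[
V_k=\tD/(\tD\tp+\nn^k)\qquad\text{and}\qquad U_k=\tD/(\tD\tp+\tD e_1+\dots+\tD e_r+\nn^k).
\]
By~\eqref{eq:commute}, right multiplication by $e_1,\dots,e_r$ defines commuting endomorphisms of $V_k$. Their $k$th powers vanish, and $U_k=V_k/\sum_iV_ke_i$. Since $\widetilde P$ is a unit modulo $\nn^k$ and $t$ is central, \eqref{eq:torsion} implies $t^qU_k=0$. Applying~\eqref{eq:nilpotent} successively to $e_1,\dots,e_r,t$ gives
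\begin{equation}\label{eq:count}
\dim_\CC V_k\leq q\,k^r\dim_\CC U_k/tU_k\qquad\text{for all }k\geq1.
\end{equation}

Both dimensions can be computed in the commutative ring $S$:
\[
V_k=S/(S\tp+\nn^k),\qquad U_k/tU_k=S/(\langle t,\gr^L\pp,Ax\xi\rangle+\nn^k).
\]
The prime $S\tp\subseteq\nn$ has dimension $n+m+1$, so by~(A) the left side of~\eqref{eq:count} grows like $k^{n+m+1}$. By~(A) and Proposition~\ref{prop:dim}, the right side is $O(k^r\cdot k^{n+m-r})=O(k^{n+m})$. This is a contradiction.
\end{proof}

\begin{remark}\label{rmk:question}
Let $\breve A$ be obtained from $A$ by adding rows, and let $I_{\breve A}$ be its toric ideal. The structure of $\Char^L(M(I_{\breve A},\beta))$ is left open in~\cite[Section~6]{BMW}. By Proposition~\ref{prop:prime}, this variety is the zero set of $\gr^LI_{\breve A}$ and $Ax\xi$, for every $\beta$.
\end{remark}

\section{The \texorpdfstring{$L$}{L}-characteristic variety of a binomial \texorpdfstring{$D$}{D}-module}\label{sec:general}

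In this section, we deduce Theorem~\ref{thm:char} from the prime case, using one proposition for each inclusion. The first removes the inactive components. For holonomic binomial $D$-modules, it was obtained homologically in \cite[Proposition~3.2]{FC}, extending \cite[Proposition~6.4]{DMM}.

\begin{proposition}\label{prop:inactive}
If $g\in R$ lies in every active component of $I$, then $g\in H(I,\beta)$.
\end{proposition}

\begin{proof}
We may assume that $g$ is homogeneous, of degree $\alpha$. Choose a polynomial $b$ on $\CC^d$ with $b(\beta)=1$ that vanishes on $\qdeg(R/\sC)$ for every inactive $\sC$. Being a polynomial in the $x_j\del_j$, the operator $b(E+\alpha)$ is a finite sum $\sum_u\gamma_ux^u\del^u$ with $\gamma_u\in\CC$. Applying it to $x^v$ gives
\[
b(Av+\alpha)=\sum_{u\leq v}\gamma_u\frac{v!}{(v-u)!},
\]
where $\leq$ is the coordinatewise order. This system is triangular, so $\gamma_u$ is a linear combination of the values $b(Av+\alpha)$ with $v\leq u$.

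Suppose that $\del^ug\notin I$. Then $\del^ug$ lies outside some component $\sC$, which must be inactive. For $v\leq u$, the element $\del^vg$ also lies outside $\sC$, and its degree is $Av+\alpha$. Hence $b(Av+\alpha)=0$ for all $v\leq u$, and $\gamma_u=0$. It follows from~\eqref{eq:commute} that
\[
g\,b(E)=b(E+\alpha)\,g=\textstyle\sum_u\gamma_ux^u\del^ug\in DI.
\]
Since $b(E)-1\in\sum_iD(E_i-\beta_i)$, we conclude that $g\in H(I,\beta)$.
\end{proof}

The second proposition treats the Euler operators as endomorphisms, as in~\cite{MMW}. The usual proof of the Artin--Rees lemma then replaces the long exact sequences of \cite[Proposition~4.1]{FC}.

\begin{proposition}\label{prop:colon}
If $g\in R$ is homogeneous of degree $\alpha$, then
\[
\Char^L(M(I:g,\beta-\alpha))\subseteq\Char^L(M(I,\beta)).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:commute}, right multiplication by the $E_i-\beta_i$ defines commuting $D$-linear endomorphisms $s_1,\dots,s_d$ of $N=D/DI$. Put $N_k=\sum_{|w|=k}s^wN$, so that $N/N_1=M(I,\beta)$. Each $N_k/N_{k+1}$ is a quotient of a finite direct sum of copies of $N/N_1$. By~(B), $\Char^L(N/N_k)\subseteq\Char^L(M(I,\beta))$ for all $k$.

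Let $N'\subseteq N$ be generated by the class of $g$. As $D$ is a free right $R$-module, $N'\cong D/D(I:g)$. By~\eqref{eq:commute}, $s_i$ preserves $N'$ and acts on $D/D(I:g)$ as right multiplication by $E_i-\beta_i+\alpha_i$. Thus $N'/\sum_is_iN'\cong M(I:g,\beta-\alpha)$.

Now $\bigoplus_{k\geq0}N_k$ is a cyclic module over the left Noetherian polynomial ring $D[s_1,\dots,s_d]$, with each $s_i$ raising $k$ by one. Its submodule $\bigoplus_k(N'\cap N_k)$ is therefore finitely generated, so $N'\cap N_k\subseteq\sum_is_iN'$ for large $k$. For such $k$, the module $M(I:g,\beta-\alpha)$ is a quotient of the submodule $N'/(N'\cap N_k)$ of $N/N_k$, and (B) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $z\in\Char^L(M(I,\beta))$, so that $Ax\xi$ vanishes at $z$. If $z$ were outside the stated union, each active prime would contain an element whose initial form is nonzero at $z$. A power $g$ of the product of these elements lies in every active component (take $g=1$ if there are none). Then $g\in H(I,\beta)$ by Proposition~\ref{prop:inactive}, although $(\ini_Lg)(z)\neq0$. This contradiction proves $\subseteq$.

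Conversely, let $\sC$ be an active component with radical $\pp$. The $\del_j$ with $j\notin\sigma$ are nilpotent modulo $\sC$, so only finitely many monomials $g$ in these variables lie outside $\sC$. The corresponding affine spaces $\deg g+\CC A_\sigma$ cover the degrees of $R/\sC$, and hence cover $\qdeg(R/\sC)$. So some $g\notin\sC$ has a degree $\alpha$ with $\beta-\alpha\in\CC A_\sigma$. Since $\sC$ is primary, $(I:g)\subseteq(\sC:g)\subseteq\pp$. Propositions~\ref{prop:prime} and~\ref{prop:colon} now give
\[
\Lambda^L(\pp)=\Char^L(M(\pp,\beta-\alpha))\subseteq\Char^L(M(I:g,\beta-\alpha))\subseteq\Char^L(M(I,\beta)).\qedhere
\]
\end{proof}

\section{Holonomicity and the singular locus}\label{sec:consequences}

In this section, we read off Theorems~\ref{thm:hol} and~\ref{thm:sing} for $M=M(I,\beta)$.

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
We apply Theorem~\ref{thm:char} and Proposition~\ref{prop:dim} to both $L$ and $F$.

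Suppose that $\delta(\pp)=0$ for every active prime. Then $\Char^L(M)$ and $\Char^F(M)$ are empty or $n$-dimensional, so (1), (3), and (4) hold. The general fiber of $\Char^F(M)\to X$ is then a finite cone, which contains no nonzero vector. So (2) holds too.

Otherwise, $\delta(\pp)>0$ for some active prime. Then the fibers of $\Char^L(M)$ and $\Char^F(M)$ over every point of $X$ have positive dimension. Hence $\Sing(M)=X$, and the parts of both varieties over $(\CC^*)^n$ have dimension greater than $n$. All four conditions fail.
\end{proof}

For a binomial prime, $\delta(\pp)=0$ and $\delta(\pp)>0$ are the conditions called \emph{toral} and \emph{Andean} in~\cite{DMM}. The proof thus also recovers the criterion of~\cite[Theorem~6.3]{DMM}: holonomicity means that no Andean component is active.

\begin{notation}
For a graded prime $\pp$, choose $\lambda\in\Var(\pp)$ with $\lambda_j\neq0$ for all $j\in\sigma$; this is possible since $\prod_{j\in\sigma}\del_j\notin\pp$. Let $\Phi(\pp)$ be the set of nonempty faces of $\conv(\{0\}\cup\{a_j\mid j\in\sigma\})$ that do not contain $0$. These are the nonempty faces of the $F$-umbrella of $A_\sigma$ from~\cite{SW}. We identify a face $\tau$ with $\{j\in\sigma\mid a_j\in\tau\}$.

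Let $\nabla_{\tau,\lambda}$ be the closure of the set of $x\in X$ such that
\[
f_{\tau,x}(y)=\sum_{j\in\tau}\lambda_jx_jy^{a_j}
\]
and its first partial derivatives have a common zero $y\in(\CC^*)^d$. This is the \emph{$\tau$-discriminantal variety}, rescaled by $\lambda$. It is irreducible, being the closure of the image of a vector bundle over $(\CC^*)^d$. The rescaled \emph{$\tau$-discriminant} $\Delta_{\tau,\lambda}$ is its equation if it is a hypersurface, and is $1$ otherwise.
\end{notation}

The following is the precise form of Theorem~\ref{thm:sing}.

\begin{corollary}\label{cor:sing}
If $M=M(I,\beta)$ is holonomic, then
\[
\Sing(M)=\bigcup_{\pp\text{ \rm active}}\Sing(M(\pp,0))=\bigcup_{\pp\text{ \rm active}}\ \bigcup_{\tau\in\Phi(\pp)}\nabla_{\tau,\lambda}.
\]
The divisorial singular locus of $M$ is the zero set of the product of the corresponding $\Delta_{\tau,\lambda}$.
\end{corollary}

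\begin{proof}
The first equality follows from Theorem~\ref{thm:char} and Proposition~\ref{prop:prime}. Let $\pp$ be active. We saw above that holonomicity forces $m=r$. The orbit $\{(\lambda_jy^{a_j})_j\mid y\in(\CC^*)^d\}$ lies in $\Var(\pp)$ and has dimension $r$, so it is dense there.

The ideal $\gr^F\pp$ defines the part at infinity of the projective closure of $\Var(\pp)$. Apply~(C) to $0$ and the $a_j$ with $j\in\sigma$, and rescale by $\lambda$. It shows that, up to scalars, the nonzero points of $\Var(\gr^F\pp)$ are given by
\[
\xi_j=\lambda_jy^{a_j}\ \ (j\in\tau),\qquad\xi_j=0\ \ (j\notin\tau),\qquad\text{where }\tau\in\Phi(\pp),\ y\in(\CC^*)^d.
\]
At such a point, the $i$th entry of $Ax\xi$ is $y_i\,\del f_{\tau,x}/\del y_i$. Since the face $\tau$ avoids $0$, some linear functional equals $1$ on $\tau$, and it sends $Ax\xi$ to $f_{\tau,x}(y)$. Thus $Ax\xi=0$ says exactly that $f_{\tau,x}$ and its first derivatives vanish at $y$. Because $\Sing(M(\pp,0))$ is closed, it equals $\bigcup_\tau\nabla_{\tau,\lambda}$. Finally, $\Sing(M)\neq X$, so its divisorial part is the union of those $\nabla_{\tau,\lambda}$ that are hypersurfaces.
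\end{proof}

\begin{remark}
For the toric ideal of $A$, which is prime and always active, we may take $\lambda=\mathbf1$, and Corollary~\ref{cor:sing} gives the product of discriminants in~\cite[Theorem~4.1]{BMW}. In general it is \cite[Corollary~4.2]{BMW}, except that $M(\pp,0)$ appears in place of $M(\pp,\beta)$, as it does in~\cite{FC}. Some change of parameter is necessary. If $A$ is the $2\times2$ identity matrix, $I=\langle\del_2^2\rangle$, and $\beta=(0,1)$, then $\Sing(M)=\Var(x_1)$, whereas $M(\langle\del_2\rangle,\beta)=0$.
\end{remark}

\end{document}
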